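\documentclass[reqno,11pt]{amsart}

\usepackage[a4paper,left=25mm,right=25mm,top=30mm,bottom=30mm]{geometry}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\Sn}{\mathbb{S}^{n-1}}
\newcommand{\Gr}{\mathcal{G}_\rho}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\diver}{div}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\title[A short proof of the nonlocal fundamental theorem of calculus]{Nonlocal gradients: a short proof of the fundamental theorem of calculus and the Poincar\'e inequalities}
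\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the fundamental theorem of calculus for nonlocal gradients with radial kernels, due to Bellido, Mora-Corral and Sch\"onberger. The relevant Fourier symbol is an integral with a non-negative integrand, and a change of variables bounds its derivatives by the symbol itself. The inverse kernel can then be written as an absolutely convergent integral of rescaled Schwartz functions. The same estimates on the symbol yield the Poincar\'e inequalities and compact embeddings of those authors. As a by-product, their two fractional growth assumptions are replaced by one integral condition, which we show to be necessary.
\end{abstract}

\maketitle

\section{Introduction}

Nonlocal gradients replace the derivative of a function by a weighted average of its difference quotients. They appear in models of solids whose particles interact over a positive distance, where they allow for deformations that are too rough for classical elasticity; see, e.g., \cite{BCM,BG}. For a radial kernel $\rho\geq 0$, the operator in question is
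\begin{equation}\label{eq:G}
 \Gr\phi(x)=\int_{\Rn}\frac{\phi(x)-\phi(y)}{\abs{x-y}}\,\frac{x-y}{\abs{x-y}}\,\rho(x-y)\,dy .
\end{equation}
Much of the analysis of such models depends on being able to reconstruct $\phi$ from $\Gr\phi$.

A reconstruction formula was obtained by Shieh \& Spector \cite{ShS} for the Riesz fractional gradient, and by Bellido, Cueto \& Mora-Corral \cite{BCM} for its truncation to a ball. General kernels of compact support were treated by Bellido, Mora-Corral \& Sch\"onberger \cite{BMS}. Under the assumptions (H0)--(H4) recalled below, their \emph{nonlocal fundamental theorem of calculus} \cite[Th.\ 5.2]{BMS} provides a locally integrable field $V_\rho$, smooth outside the origin, such that
\begin{equation}\label{eq:introFTC}
 \phi=V_\rho*\Gr\phi,\qquad\text{with}\qquad
 \abs{V_\rho(x)}+\abs{x}\,\abs{\nabla V_\rho(x)}\leq\frac{C}{\abs{x}^{2n-1}\rho(x)}\quad\text{near }0 .
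\end{equation}
Under fewer assumptions, they also prove Poincar\'e inequalities and compact embeddings \cite[Thms.\ 4.5 and 4.11]{BMS}. Their estimates are the basis of later work such as \cite{CKS,GS,HKM}. In particular, Happ, Kreisbeck \& Mora-Corral \cite[Rem.\ 4.6]{HKM} showed, by modifying one step of the original proof, that \eqref{eq:introFTC} does not require (H4).

The proof in \cite{BMS} has two laborious parts. First, the symbol of $\Gr$ is estimated as an oscillatory integral: its lower bound comes from pairing consecutive half-periods of the sine, and the bounds on its derivatives from repeated integration by parts, a second pairing argument and a splitting of the sphere. Second, $V_\rho$ is introduced as a tempered distribution, and has to be identified with a function through the Paley--Wiener theorem, further oscillatory estimates and the structure of distributions supported at a point. The aim of this article is to give a proof that needs neither part.

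\smallskip

We now describe the argument and its results. Let $f(t)=t^{n-2}\overline\rho(t)$, where $\rho(x)=\overline\rho(\abs{x})$, and let $m(t)=-tf'(t)$, which is non-negative by assumption. The symbol of $-\diver\Gr$, with the \emph{classical} divergence, is
\begin{equation}\label{eq:intropsi}
 \psi(\xi)=\int_0^\infty\Phi(t\abs{\xi})\,m(t)\,\frac{dt}{t}=\int_0^\infty\Phi(s)\,m\Bigl(\frac{s}{\abs{\xi}}\Bigr)\frac{ds}{s},
\end{equation}
where $\Phi\geq0$ is a spherical integral of $1-\cos$. There is no cancellation in \eqref{eq:intropsi}, so a lower bound is obtained by discarding part of the first integral. In the second integral, derivatives in $\xi$ fall only on $m$, and they are therefore controlled by $\psi$ itself. With these two facts, we define the inverse kernel directly as
\begin{equation}\label{eq:introV}
 V_\rho(x)=\int_0^\infty\frac{1}{r^n}K_r\Bigl(\frac xr\Bigr)\frac{dr}{M(r)},\qquad M(r)=\frac{1}{\sigma_{n-1}}\int_{B_r}\rho\,dx,
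\end{equation}
for an explicit bounded family $\{K_r\}_{r>0}$ of odd Schwartz functions. One estimate of this integral bounds $V_\rho$ and all its derivatives, and the reconstruction formula follows from Fubini's theorem; see Theorem~\ref{th:FTC}. In place of (H3) and (H4), the proof only uses
\begin{equation}\label{eq:D}\tag{D}
 \int_0^1\frac{dr}{M(r)}<\infty,
\end{equation}
which is strictly weaker than (H3). Under (H0)--(H2), this condition is also necessary for a locally integrable $V_\rho$ to exist (Proposition~\ref{pr:converse}). The Poincar\'e inequalities and compact embeddings are recovered in Theorem~\ref{th:Poincare} under the original assumptions. Both come from one bound on the error of mollification, used at a large scale for the former and at small scales for the latter. The Orlicz and Morrey embeddings of \cite[Sect.\ 6]{BMS} are deduced there from \eqref{eq:introFTC}, and we do not revisit them.

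Several of the ideas are borrowed. The assumptions and the plan of inverting the symbol are those of \cite{BCM,BMS}. The integration by parts behind \eqref{eq:intropsi} is the classical argument for P\'olya's criterion \cite{Pol}; in the setting of nonlocal gradients, Buccheri \& Ponce \cite[Sect.\ 6]{BP} use an argument of this kind to prove positivity of a Fourier transform. Formula \eqref{eq:intropsi} is of L\'evy--Khintchine type, and comparing such symbols with truncated second moments is standard in probability; see, e.g., \cite[Prop.\ 1]{KS}. A link with operators of this type is studied in \cite{BGR} for the composition of $\Gr$ with the nonlocal divergence. Finally, \eqref{eq:introV} combines Calder\'on's reproducing formula \cite{Cal} with the usual way of estimating a kernel by frequency pieces \cite[Ch.\ VI, Sect.\ 4]{Ste}, and the bound on mollifications is a pseudo-Poincar\'e inequality in the sense of \cite{SC}. None of these results is assumed below. The proof of Theorem~\ref{th:FTC} uses only basic integration theory and the Fourier transform on the Schwartz space. For Theorem~\ref{th:Poincare} with $p\neq2$ we also need, as does \cite{BMS}, the Mihlin multiplier theorem.

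The article is organized as follows. Section~\ref{se:symbol} contains the two estimates on $\psi$, and Section~\ref{se:FTC} completes the proof of the fundamental theorem of calculus. Section~\ref{se:Poincare} deals with Poincar\'e inequalities and compactness, and Section~\ref{se:converse} with the necessity of \eqref{eq:D}.

\section*{Notation}

The dimension $n\geq1$ is arbitrary, and $B_r$ is the open ball of radius $r$ about the origin. On the unit sphere $\Sn$, we write $dz$ for the surface measure (the counting measure if $n=1$) and $\sigma_{n-1}$ for its total mass. The norm of $L^p(\Rn)$ is $\norm{\cdot}_p$, and $\Scal$ is the Schwartz space, for scalar and vector functions alike. We set $\widehat\phi(\xi)=\int_{\Rn}\phi(x)e^{-2\pi ix\cdot\xi}\,dx$ and denote the inverse transform by $\phi^\vee$. Two vector fields are convolved using the scalar product. A field of the form $v(\abs{x})x$ is called \emph{vector radial}. Monotonicity is never meant strictly. The positive constants $c,C,C_\alpha,\ldots$ may change at each occurrence; unless stated otherwise, they depend only on $n$, $\rho$ and their subscripts.

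As in the theorems of \cite{BMS} that we reprove, \emph{the kernel $\rho$ always has compact support}, and we fix $\delta>0$ with $\rho=0$ outside $B_\delta$. For such kernels, and with $f(t)=t^{n-2}\overline\rho(t)$, the assumptions of \cite{BMS} read as follows:
\begin{enumerate}[label=(H\arabic*),start=0]
\item $\rho\in L^1(\Rn)$ is radial, non-negative and finite outside the origin, and $\inf_{B_\epsilon}\rho>0$ for some $\epsilon>0$;
\item $f$ is decreasing on $(0,\infty)$, and $f(t)\leq\mu f(t/2)$ on $(0,\epsilon)$ for some $\mu\in(0,1)$;
\item $f\in C^\infty(0,\infty)$, and on $(0,\epsilon)$ one has $f(t)\leq-Ctf'(t)$ and $t^k\abs{f^{(k)}(t)}\leq C_kf(t)$ for all $k\geq1$;
\item $t^{n+\sigma-1}\overline\rho(t)$ is almost decreasing on $(0,\epsilon)$ for some $\sigma\in(0,1)$;
\item $t^{n+\gamma-1}\overline\rho(t)$ is almost increasing on $(0,\epsilon)$ for some $\gamma\in(0,1)$.
\end{enumerate}
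Here, $g$ is \emph{almost decreasing} if $g(t)\leq Cg(s)$ whenever $s\leq t$, and \emph{almost increasing} if this holds whenever $s\geq t$. Assumption (H4) is listed only for comparison.

\section{Estimates on the symbol}\label{se:symbol}

In this section we bound the symbol of $-\diver\Gr$ from below and its derivatives from above. We assume (H0) and (H1) throughout. The bounds are expressed through the function from \eqref{eq:introV},
\[
 M(r)=\int_0^rtf(t)\,dt=r^2\int_0^1tf(rt)\,dt,\qquad r>0 .
\]
By the first expression, $M$ is positive, continuous, increasing and bounded. By the second, $M(r)/r^2$ is decreasing and at least $f(r)/2$. Hence,
\begin{equation}\label{eq:M}
 M(\tau r)\leq\max\{1,\tau^2\}M(r)\quad\text{and}\quad M(r)\geq\tfrac12r^n\overline\rho(r),\qquad r,\tau>0 .
\end{equation}

For $\phi\in\Scal$, polar coordinates turn \eqref{eq:G} into
\begin{equation}\label{eq:polar}
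 \Gr\phi(x)=\int_0^\infty\int_{\Sn}\bigl(\phi(x)-\phi(x-tz)\bigr)z\,f(t)\,dz\,dt .
\end{equation}
Since $\norm{\phi-\phi(\cdot-tz)}_p\leq t\norm{\nabla\phi}_p$, the integral converges absolutely in every $L^p$, with
\begin{equation}\label{eq:Gbound}
 \norm{\Gr\phi}_p\leq\norm{\rho}_1\norm{\nabla\phi}_p,\qquad p\in[1,\infty].
\end{equation}
Moreover, $\Gr$ commutes with derivatives and enlarges supports by at most $\delta$, so it maps $C_c^\infty(\Rn)$ into $C_c^\infty(\Rn,\Rn)$. Taking the Fourier transform under the integral in \eqref{eq:polar}, and dropping the part that is odd in $z$, we get
\begin{equation}\label{eq:lambda}
 \widehat{\Gr\phi}=\lambda\,\widehat\phi,\qquad\lambda(\xi)=i\int_0^\infty\int_{\Sn}\sin(2\pi tz\cdot\xi)\,z\,f(t)\,dz\,dt .
\end{equation}
We define
\begin{equation}\label{eq:psi}
 \psi(\xi)=-2\pi i\,\xi\cdot\lambda(\xi)\qquad\text{and}\qquad\Phi(s)=\int_{\Sn}\bigl(1-\cos(2\pi sz_1)\bigr)\,dz .
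\end{equation}
Clearly, $0\leq\Phi(s)\leq C\min\{1,s^2\}$ and $\abs{\Phi'(s)}\leq Cs$ for $s\geq0$, while $\Phi(s)\geq cs^2$ for $0\leq s\leq1/2$.

Let $\nu=-df$ be the non-negative Stieltjes measure on $(0,\infty)$ with $\nu((t,\infty))=f(t)$ for a.e.\ $t>0$. Under (H2), this is just $-f'(t)\,dt$.

\begin{lemma}\label{le:lower}
Assume {\rm(H0)} and {\rm(H1)}. Then, for every $\xi\neq0$,
\[
 \psi(\xi)=\int_{(0,\infty)}\Phi(t\abs{\xi})\,d\nu(t)\qquad\text{and}\qquad\psi(\xi)\geq c\,\abs{\xi}^2M(1/\abs{\xi}).
\]
In particular, $\psi(\xi)\geq c\min\{1,\abs{\xi}^2\}$.
\end{lemma}

\begin{proof}
By \eqref{eq:lambda}, \eqref{eq:psi} and Fubini's theorem, which applies because $tf(t)$ is integrable,
\[
 \psi(\xi)=\int_0^\infty\frac{d}{dt}\bigl[\Phi(t\abs{\xi})\bigr]\,\nu((t,\infty))\,dt=\int_{(0,\infty)}\Phi(t\abs{\xi})\,d\nu(t).
\]
Keeping only the range $t\leq a:=\min\{\epsilon,1/(2\abs{\xi})\}$ and using (H1), we find
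\[
 \frac{\psi(\xi)}{c\,\abs{\xi}^2}\geq\int_{(0,a]}t^2\,d\nu(t)=\int_0^a2t\,\nu((t,a])\,dt\geq\int_0^{a/2}2t\bigl(f(t)-f(2t)\bigr)\,dt\geq2(1-\mu)M(a/2).
\]
Now, $M(a/2)\geq cM(1/\abs{\xi})$. This follows from \eqref{eq:M} if $a=1/(2\abs{\xi})$, and from the boundedness of $M$ if $a=\epsilon$. The last assertion holds since $M(1)\leq\max\{1,\abs{\xi}^2\}M(1/\abs{\xi})$ by \eqref{eq:M}.
\end{proof}

The sign of $\Phi$ also allows us to pass from pointwise bounds on the derivatives of $f$ to bounds on those of $\psi$.

\begin{lemma}\label{le:derivatives}
Assume {\rm(H0)--(H2)}. Then $\psi$ is smooth in $\Rn\setminus\{0\}$ and, for every multi-index $\alpha$ and $\xi\neq0$,
\[
 \abs{\partial^\alpha\psi(\xi)}\leq C_\alpha\frac{\psi(\xi)}{\abs{\xi}^{\abs{\alpha}}}\qquad\text{and}\qquad
 \abs[\Big]{\partial^\alpha\frac1\psi(\xi)}\leq\frac{C_\alpha}{\abs{\xi}^{2+\abs{\alpha}}M(1/\abs{\xi})}.
\]
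\end{lemma}

\begin{proof}
Set $m(t)=-tf'(t)\geq0$ and $b=m+\one_{[\epsilon,\delta]}$. We have $t^k\abs{m^{(k)}(t)}\leq C_kb(t)$ for all $t>0$ and $k\geq0$. Indeed, on $(0,\epsilon)$, assumption (H2) bounds the left-hand side by a multiple of $f$, and $f$ by a multiple of $m$; on $[\epsilon,\delta]$ the left-hand side is continuous, and beyond $\delta$ it vanishes. The function $t=s/\abs{\xi}$ satisfies $\nabla_\xi t=-t\,\xi/\abs{\xi}^2$, so the chain rule gives
\[
 \abs[\big]{\partial_\xi^\alpha\bigl[m(s/\abs{\xi})\bigr]}\leq C_\alpha\abs{\xi}^{-\abs{\alpha}}\,b(s/\abs{\xi}),\qquad s>0 .
\]
By Lemma~\ref{le:lower} and the substitution $s=t\abs{\xi}$,
\[
 \psi(\xi)=\int_0^\infty\Phi(s)\,m(s/\abs{\xi})\,\frac{ds}{s}.
\]
We may differentiate under the integral sign: $b$ is bounded by a multiple of the decreasing function $g=f+\one_{(0,\delta]}$, so a multiple of $s\,g(s/R)$ is an integrable majorant for $1/R\leq\abs{\xi}\leq R$. Undoing the substitution and using Lemma~\ref{le:lower} again,
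\[
 \abs{\xi}^{\abs{\alpha}}\abs{\partial^\alpha\psi(\xi)}\leq C_\alpha\int_0^\infty\Phi(t\abs{\xi})\,b(t)\,\frac{dt}{t}\leq C_\alpha\bigl(\psi(\xi)+\min\{1,\abs{\xi}^2\}\bigr)\leq C_\alpha\psi(\xi).
\]
Finally, $\partial^\alpha(1/\psi)$ is a linear combination of products $\psi^{-1}\prod_j(\partial^{\beta_j}\psi/\psi)$ with $\sum_j\beta_j=\alpha$. It is thus bounded by $C_\alpha\abs{\xi}^{-\abs{\alpha}}/\psi$, and the lower bound on $\psi$ finishes the proof.
\end{proof}

\section{Fundamental theorem of calculus}\label{se:FTC}

We can now prove the main result, which contains \cite[Th.\ 5.2]{BMS}. Fix a non-negative radial function $\eta\in C_c^\infty(\Rn)$, supported in $A=\{1/2\leq\abs{\xi}\leq1\}$ and normalized so that
\begin{equation}\label{eq:eta}
 \int_0^\infty\eta(r\xi)\,\frac{dr}{r}=1,\qquad\xi\neq0 .
\end{equation}

\begin{theorem}\label{th:FTC}
Assume {\rm(H0)--(H2)}, together with {\rm(H3)} or, more generally, \eqref{eq:D}. Then there is a vector radial field $V_\rho\in C^\infty(\Rn\setminus\{0\},\Rn)\cap L^1_\loc(\Rn,\Rn)$ with
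\begin{equation}\label{eq:FTC}
 \phi(x)=\int_{\Rn}V_\rho(x-y)\cdot\Gr\phi(y)\,dy,\qquad\phi\in C_c^\infty(\Rn),\quad x\in\Rn .
\end{equation}
For every multi-index $\alpha$, it satisfies
\begin{equation}\label{eq:Vbound}
 \abs{\partial^\alpha V_\rho(x)}\leq\frac{C_\alpha}{\abs{x}^{n-1+\abs{\alpha}}M(\abs{x})},\qquad x\neq0,
\end{equation}
and, in particular,
\begin{equation}\label{eq:Vrho}
 \abs{V_\rho(x)}\leq\frac{C}{\abs{x}^{2n-1}\rho(x)}\quad\text{and}\quad\abs{\nabla V_\rho(x)}\leq\frac{C}{\abs{x}^{2n}\rho(x)},\qquad0<\abs{x}<\epsilon .
\end{equation}
\end{theorem}

\begin{proof}
The second inequality in \eqref{eq:M} shows that \eqref{eq:Vbound} implies \eqref{eq:Vrho}. It also shows that (H3) implies $M(r)\geq cr^{1-\sigma}$ for $r<\epsilon/2$, and hence \eqref{eq:D}. We therefore assume \eqref{eq:D}.

\smallskip
\textit{Step 1: A bounded family in $\Scal$.} For $r>0$, define $L_r$, $K_r$ and $k_r$ by
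\begin{equation}\label{eq:L}
 \widehat{L_r}(\xi)=\frac{M(r)}{r^2}\,\frac{\eta(\xi)}{\psi(\xi/r)},\qquad K_r=-\nabla L_r,\qquad k_r(x)=\frac{1}{r^n}K_r\Bigl(\frac xr\Bigr).
\end{equation}
For $\xi\in A$, Lemma~\ref{le:derivatives} and the monotonicity of $M$ give
\[
 \abs[\Big]{\partial_\xi^\alpha\frac{1}{\psi(\xi/r)}}\leq\frac{C_\alpha r^2}{\abs{\xi}^{2+\abs{\alpha}}M(r/\abs{\xi})}\leq\frac{C_\alpha r^2}{M(r)}.
\]
Thus, the functions $\widehat{L_r}$ are supported in $A$, and each of their derivatives is bounded independently of $r$. It follows that $\{L_r\}_{r>0}$ and $\{K_r\}_{r>0}$ are bounded in $\Scal$; they also depend continuously on $r$. As $\widehat{L_r}$ is real and radial, so is $L_r$. Hence $K_r$ is real and vector radial, and $K_r(0)=0$. Consequently,
\begin{equation}\label{eq:K}
 \abs{y}^{\abs{\alpha}}\abs{\partial^\alpha K_r(y)}\leq\frac{C_\alpha\abs{y}}{(1+\abs{y})^{n+3}},\qquad y\in\Rn,\quad r>0,
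\end{equation}
where $K_r(0)=0$ is used in the case $\alpha=0$.

\smallskip
\textit{Step 2: Definition of $V_\rho$ and bounds.} Let $x\neq0$ and substitute $\tau=\abs{x}/r$. By \eqref{eq:M}, we have $M(\abs{x})\leq(1+\tau)^2M(r)$, so \eqref{eq:K} yields
\begin{equation}\label{eq:main}
 \int_0^\infty\abs{\partial^\alpha k_r(x)}\,\frac{dr}{M(r)}\leq\frac{C_\alpha}{\abs{x}^{n-1+\abs{\alpha}}M(\abs{x})}\int_0^\infty\frac{\tau^{n-1}}{(1+\tau)^{n+1}}\,d\tau ,
\end{equation}
and the last integral is finite. The majorant of $\abs{\partial^\alpha k_r(x)}$ given by \eqref{eq:K} changes only by a bounded factor when $x$ ranges over a compact subset of $\Rn\setminus\{0\}$. By dominated convergence, the vector radial field
\[
 V_\rho(x):=\int_0^\infty k_r(x)\,\frac{dr}{M(r)}
\]
is therefore smooth outside the origin and satisfies \eqref{eq:Vbound}. Integrating \eqref{eq:main} with $\alpha=0$ and using \eqref{eq:D}, we also get
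\begin{equation}\label{eq:L1}
 \int_{B_R}\int_0^\infty\abs{k_r(x)}\,\frac{dr}{M(r)}\,dx\leq C\int_0^R\frac{dt}{M(t)}<\infty,\qquad R>0,
\end{equation}
so $V_\rho$ is locally integrable.

\smallskip
\textit{Step 3: Reconstruction.} By \eqref{eq:L} and \eqref{eq:psi},
\[
 \widehat{k_r}(\xi)\cdot\lambda(\xi)=\frac{M(r)}{r}\,\eta(r\xi)\,\frac{-2\pi i\,\xi\cdot\lambda(\xi)}{\psi(\xi)}=\frac{M(r)}{r}\,\eta(r\xi).
\]
In view of \eqref{eq:lambda}, this means that, for $\phi\in C_c^\infty(\Rn)$ and $x\in\Rn$,
\begin{equation}\label{eq:piece}
 \frac{1}{M(r)}\,(k_r*\Gr\phi)(x)=\frac1r\int_{\Rn}\eta(r\xi)\,\widehat\phi(\xi)\,e^{2\pi ix\cdot\xi}\,d\xi .
\end{equation}
We integrate over $r\in(0,\infty)$ and apply Fubini's theorem on both sides. On the left this is allowed by \eqref{eq:L1}, as $\Gr\phi$ is bounded with compact support, and the result is $(V_\rho*\Gr\phi)(x)$. On the right it is allowed by \eqref{eq:eta}, as $\widehat\phi$ is integrable, and the result is $\phi(x)$.
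\end{proof}

The formula extends to the nonlocal Sobolev spaces of \cite[Sect.\ 3]{BMS}. Given $p\in[1,\infty]$ and a bounded open set $\Omega\subset\Rn$, the space $H^{\rho,p}_0(\Omega)$ consists of those $u\in L^p(\Rn)$ that vanish a.e.\ outside $\Omega$ and admit a field $D_\rho u\in L^p(\Rn,\Rn)$ with
\[
 \int_{\Rn}\phi\,D_\rho u\,dx=-\int_{\Rn}u\,\Gr\phi\,dx,\qquad\phi\in C_c^\infty(\Rn).
\]
It is normed by $\norm{u}_p+\norm{D_\rho u}_p$. Note that $D_\rho u$ has compact support, since $u$ and $\rho$ do. If $\theta\in C_c^\infty(\Rn)$ and $\phi=\theta(x-\cdot)$, then $\Gr\phi=-(\Gr\theta)(x-\cdot)$ by \eqref{eq:polar}. Testing with this function gives
\begin{equation}\label{eq:mollify}
 \theta*D_\rho u=(\Gr\theta)*u=\Gr(\theta*u).
\end{equation}

\begin{corollary}\label{co:FTC}
Under the assumptions of Theorem~\ref{th:FTC}, let $p\in[1,\infty]$ and let $\Omega$ be a bounded open set. Then every $u\in H^{\rho,p}_0(\Omega)$ satisfies $u=V_\rho*D_\rho u$ a.e.\ in $\Rn$.
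\end{corollary}

\begin{proof}
The function $\abs{V_\rho}*\abs{D_\rho u}$ is locally integrable. By \eqref{eq:FTC}, \eqref{eq:mollify} and Fubini's theorem, $\theta*u=V_\rho*(\theta*D_\rho u)=\theta*(V_\rho*D_\rho u)$ for every $\theta\in C_c^\infty(\Rn)$, which proves the claim.
\end{proof}

\section{Poincar\'e inequalities and compact embeddings}\label{se:Poincare}

In this section we estimate the distance from a function to its mollifications, and deduce from it both the Poincar\'e inequality and compactness. We use Mihlin's theorem in the following form \cite[Th.\ 6.2.7]{Gra}: if $p\in(1,\infty)$ and $w\in C^\infty(\Rn\setminus\{0\})$ satisfies $\abs{\partial^\alpha w(\xi)}\leq\Lambda\abs{\xi}^{-\abs{\alpha}}$ for $\abs{\alpha}\leq\lfloor n/2\rfloor+1$, then $\norm{(w\widehat\phi)^\vee}_p\leq C(n,p)\Lambda\norm{\phi}_p$ for all $\phi\in\Scal$.

Define $\zeta\in\Scal$ and its dilations by
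\[
 \widehat\zeta(\xi)=1-\int_0^1\eta(r\xi)\,\frac{dr}{r},\qquad\zeta_a(x)=\frac{1}{a^n}\zeta\Bigl(\frac xa\Bigr),\quad a>0 .
\]
Observe that $\widehat\zeta$ is smooth, equals $1$ on $B_{1/2}$ and vanishes outside $B_1$.

\begin{lemma}\label{le:pseudo}
Assume {\rm(H0)} and {\rm(H1)}, and let $\Omega$ be a bounded open set. The inequality
\begin{equation}\label{eq:pseudo}
 \norm{u-\zeta_a*u}_p\leq C_p\,\omega(a)\norm{D_\rho u}_p,\qquad u\in H^{\rho,p}_0(\Omega),
\end{equation}
holds for all $a>0$ with $\omega(a)<\infty$, in each of the following cases:
\begin{enumerate}[label={\rm(\alph*)}]
\item $\omega(a)=\sup_{0<r\leq2a}r/M(r)$, and either $p=2$, or $p\in(1,\infty)$ and {\rm(H2)} holds;
\item $\omega(a)=\int_0^adr/M(r)$, $p\in[1,\infty]$ and {\rm(H2)} holds.
\end{enumerate}
\end{lemma}

\begin{proof}
It is enough to prove \eqref{eq:pseudo} for $\phi\in C_c^\infty(\Rn)$, with $\Gr\phi$ on the right. Indeed, we can then apply it to $\phi=\theta_j*u$ for standard mollifiers $\theta_j$, note that $\norm{\Gr\phi}_p\leq\norm{D_\rho u}_p$ by \eqref{eq:mollify}, and pass to the a.e.\ limit.

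\smallskip
Case (a). By \eqref{eq:lambda} and \eqref{eq:psi},
\[
 \phi-\zeta_a*\phi=\bigl(w_a\cdot\widehat{\Gr\phi}\bigr)^\vee,\qquad w_a(\xi)=\bigl(1-\widehat\zeta(a\xi)\bigr)\frac{-2\pi i\,\xi}{\psi(\xi)} .
\]
Since $w_a$ vanishes unless $1/\abs{\xi}\leq2a$, Lemma~\ref{le:lower} gives $\abs{w_a}\leq C\omega(a)$, and Plancherel's theorem settles the case $p=2$. The derivatives of order $k$ of $1-\widehat\zeta(a\xi)$ are bounded by $C_k\abs{\xi}^{-k}$ uniformly in $a$. Under (H2), Lemma~\ref{le:derivatives} and the product rule therefore give $\abs{\partial^\alpha w_a(\xi)}\leq C_\alpha\omega(a)\abs{\xi}^{-\abs{\alpha}}$, and Mihlin's theorem applies.

\smallskip
Case (b). Integrating \eqref{eq:piece} over $r\in(0,a)$, we obtain
\[
 \phi-\zeta_a*\phi=\int_0^ak_r*\Gr\phi\,\frac{dr}{M(r)} .
\]
As $\norm{k_r}_1=\norm{K_r}_1\leq C$ by \eqref{eq:K}, the inequalities of Minkowski and Young conclude the proof.
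\end{proof}

Parts (i) and (ii) of the next result are \cite[Thms.\ 4.5 and 4.11]{BMS}, and part (iii) contains \cite[Cor.\ 6.8]{BMS}.

\begin{theorem}\label{th:Poincare}
Assume {\rm(H0)} and {\rm(H1)}, let $\Omega$ be a bounded open set and let $p\in[1,\infty]$. If $p\neq2$, assume also {\rm(H2)}.
\begin{enumerate}[label={\rm(\roman*)}]
\item If $p\in(1,\infty)$ and $\liminf_{t\downarrow0}t^{n-1}\overline\rho(t)>0$, then, for some $C=C(n,p,\rho,\abs{\Omega})$,
\begin{equation}\label{eq:Poincare}
 \norm{u}_{L^p(\Omega)}\leq C\norm{D_\rho u}_p,\qquad u\in H^{\rho,p}_0(\Omega).
\end{equation}
\item If $p\in(1,\infty)$ and $\lim_{t\downarrow0}t^{n-1}\overline\rho(t)=\infty$, then the inclusion $H^{\rho,p}_0(\Omega)\subset L^p(\Rn)$ is compact.
\item If {\rm(H2)} and \eqref{eq:D} hold, then both conclusions are valid for every $p\in[1,\infty]$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (i) and (ii) we take $\omega$ as in Lemma~\ref{le:pseudo}\,(a), and recall from \eqref{eq:M} that $r/M(r)\leq2/(r^{n-1}\overline\rho(r))$ for $r<\epsilon$.

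\smallskip
Part (i). Here $\omega(a)$ is finite for every $a>0$. By H\"older's inequality,
\[
 \norm{\zeta_a*u}_{L^p(\Omega)}\leq\abs{\Omega}^{1/p}\norm{\zeta_a}_\infty\norm{u}_1\leq a^{-n}\abs{\Omega}\,\norm{\zeta}_\infty\norm{u}_{L^p(\Omega)} .
\]
Choose $a$ with $a^n=2\abs{\Omega}\norm{\zeta}_\infty$. Then $\norm{u}_{L^p(\Omega)}\leq2\norm{u-\zeta_a*u}_p$, and \eqref{eq:Poincare} follows from \eqref{eq:pseudo}.

\smallskip
Part (ii). For fixed $a$, both $\zeta_a*u$ and its gradient are bounded by a multiple of $\norm{u}_1$. By the Arzel\`a--Ascoli theorem on $\overline\Omega$, the operator $u\mapsto\one_\Omega\,(\zeta_a*u)$ is compact from $H^{\rho,p}_0(\Omega)$ to $L^p(\Rn)$. Since $\omega(a)\to0$ as $a\downarrow0$, these operators converge in norm to the inclusion by \eqref{eq:pseudo}, so the inclusion is compact.

\smallskip
Part (iii). By \eqref{eq:D}, the function $\omega$ of Lemma~\ref{le:pseudo}\,(b) is finite and tends to zero at the origin. Both arguments above thus apply without change.
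\end{proof}

\section{Necessity of the integral condition}\label{se:converse}

We end with a converse of Theorem~\ref{th:FTC}, which is not needed for the previous results.

\begin{proposition}\label{pr:converse}
Assume {\rm(H0)--(H2)}. If \eqref{eq:FTC} holds for some $V_\rho\in L^1_\loc(\Rn,\Rn)$, then \eqref{eq:D} is satisfied.
\end{proposition}

\begin{proof}
Step 1 of the proof of Theorem~\ref{th:FTC} does not use \eqref{eq:D}, so the family $\{L_r\}_{r>0}$ from \eqref{eq:L} is bounded in $\Scal$. For $a\in(0,1)$, consider the Schwartz function
\[
 u_a(x)=\int_a^1L_r\Bigl(\frac xr\Bigr)\frac{dr}{M(r)} .
\]
All constants below are independent of $a$. By Lemma~\ref{le:lower} and Fubini's theorem,
\[
 \psi(\xi)\leq C\int_{(0,\infty)}\min\{1,t^2\abs{\xi}^2\}\,d\nu(t)=2C\abs{\xi}^2M(1/\abs{\xi}).
\]
Together with \eqref{eq:M}, this gives $\widehat{L_r}\geq c\eta$. Hence $L_r(0)\geq c$ and $u_a(0)\geq c\int_a^1dr/M(r)$.

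By symmetry, the vector $\lambda(\xi)$ in \eqref{eq:lambda} is parallel to $\xi$, so $\lambda(\xi)=i\xi\,\psi(\xi)/(2\pi\abs{\xi}^2)$. Comparing Fourier transforms, we find
\[
 \Gr u_a(x)=\int_a^1H\Bigl(\frac xr\Bigr)\frac{dr}{r},\qquad\text{where}\quad\widehat H(\xi)=\frac{i\xi\,\eta(\xi)}{2\pi\abs{\xi}^2}.
\]
As $H$ is an odd Schwartz function, $\abs{H(y)}\leq C\min\{\abs{y},\abs{y}^{-1}\}$, and therefore $\norm{\Gr u_a}_\infty\leq C$.

It remains to cut off $u_a$. For $\abs{x}\geq1$ and $r\leq1$, we have $\abs{L_r(x/r)}+r^{-1}\abs{\nabla L_r(x/r)}\leq Cr^2\leq CM(r)$, by the boundedness in $\Scal$ and \eqref{eq:M}. Thus $\abs{u_a}+\abs{\nabla u_a}\leq C$ outside $B_1$. Take $\chi\in C_c^\infty(B_2)$ with $\chi=1$ on $B_1$. Then \eqref{eq:Gbound} gives $\norm{\Gr((1-\chi)u_a)}_\infty\leq C$, whence $\norm{\Gr(\chi u_a)}_\infty\leq C$. Applying \eqref{eq:FTC} to $\chi u_a$ at $x=0$, we conclude that
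\[
 c\int_a^1\frac{dr}{M(r)}\leq u_a(0)\leq C\norm{V_\rho}_{L^1(B_{2+\delta})},
\]
and \eqref{eq:D} follows by letting $a\downarrow0$.
\end{proof}

\begin{example}
Let $\beta\geq0$, let $\chi\in C_c^\infty(B_1)$ be radially decreasing and equal to $1$ near the origin, and set
\[
 \rho(x)=\frac{\chi(x)\,(-\log\abs{x})^\beta}{\abs{x}^{n-1}}\quad\text{in }B_1,\qquad\rho=0\quad\text{elsewhere}.
\]
This kernel satisfies (H0)--(H2) but not (H3), and $M(r)$ is comparable to $r(-\log r)^\beta$ for small $r$. For $p\in(1,\infty)$, Theorem~\ref{th:Poincare} gives the Poincar\'e inequality for all $\beta\geq0$ and the compact embedding for all $\beta>0$. By Theorem~\ref{th:FTC} and Proposition~\ref{pr:converse}, the fundamental theorem of calculus holds with a locally integrable kernel exactly when $\beta>1$.
\end{example}

\end{document}
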